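\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ramp and plateau by a Laplace transform]{Ramp and plateau for Dyson Brownian motion on $U(N)$ by way of a Laplace transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Forrester, Kieburg, Li and Zhang computed the limit of $\frac1N S_N(k;t)$ for $k$ proportional to $N$, where $S_N(k;t)$ is the spectral form factor of Dyson Brownian motion on $U(N)$ started at the identity. Their proof rests on the correlation kernel of a cyclic P\'olya ensemble and on asymptotics of Jacobi polynomials with a varying parameter. We give a short proof which needs neither. A residue calculation expresses the Laplace transform in time of $S_N(k;t)$ through the modulus of a finite Blaschke product, and the large $N$ limit of this modulus is that of a Riemann sum. All times and all values of $k/N$ are treated together. The same formula yields the limit for fixed $k$.
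\end{abstract}

\maketitle

\section{Introduction}

\subsection{Focus of the paper}
Let $U_t$ be Brownian motion on the unitary group $U(N)$, with $U_0$ the identity. Its eigenvalues follow the dynamics introduced by Dyson \cite{Dy62}. The variance of ${\rm Tr}\,U_t^k$ is called the spectral form factor. As $t\to\infty$ it tends to its value $\min(k,N)$ for Haar measure, whose graph in $k$ is a ramp followed by a plateau. The deformation of this graph at finite $t$, for large $N$, was determined by Forrester, Kieburg, Li and Zhang \cite{FKLZ24}.

Our purpose is to prove their theorem by elementary means. The large $N$ analysis in \cite{FKLZ24} is carried out pointwise in time, where the integrand oscillates rapidly and has a turning point. We use instead that the form factor is monotone in time, so that it is enough to find the limit of its Laplace transform. This transform is the integral of an explicit positive function, in which neither feature is present.

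\subsection{Definition of the model and of the spectral form factor}
Write the eigenvalues of $U_t$ as $e^{ix_1},\dots,e^{ix_N}$, and let $\langle\cdot\rangle$ denote the average at time $t$. All we use about the process is that for a symmetric trigonometric polynomial $f(\mathbf x)$,
\begin{equation}\label{1.1}
\frac{\mathrm d}{\mathrm dt}\langle f\rangle=\langle\mathcal Gf\rangle,\qquad \langle f\rangle\Big|_{t=0}=f(\mathbf 0),
\end{equation}
where
\begin{equation}\label{1.2}
\mathcal G=\frac1{2N}\sum_{j=1}^N\bigg(\frac{\partial^2}{\partial x_j^2}+\sum_{l\ne j}\cot\Big(\frac{x_j-x_l}2\Big)\frac{\partial}{\partial x_j}\bigg).
\end{equation}
This is the weak form of Dyson's Fokker--Planck equation, with time scaled as in \cite[\S2]{FKLZ24}. For an integer $k\ge1$ the spectral form factor is
\begin{equation}\label{1.3}
S_N(k;t)=\big\langle|{\rm Tr}\,U_t^k|^2\big\rangle-\big|\big\langle{\rm Tr}\,U_t^k\big\rangle\big|^2 .
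\end{equation}
Since $U_0$ is not random, $S_N(k;0)=0$.

\subsection{Earlier work}
To our knowledge the only existing proof of Theorem \ref{T1} below is that of \cite{FKLZ24}. There the eigenvalue PDF is computed and recognised as a cyclic P\'olya ensemble \cite{KLZF20}. The correlation kernel gives a double sum for $S_N(k;t)$, which hypergeometric transformations convert into an integral of a squared Jacobi polynomial. The asymptotic formulas of Szehr and Zarouf \cite{SZ22} are then applied on the two sides of the turning point, and the oscillations are averaged out. Finally, a sum rule and a definite integral checked by computer algebra show that the turning point itself contributes nothing. The finite $N$ problem has since been revisited in \cite{KRS24}, using a hierarchy of differential equations.

The double sum is also the first stage of our proof. We derive it directly from (\ref{1.1}) by a character expansion. That method is due to Onofri and Andrews \cite{On81,AO84} for the mean of ${\rm Tr}\,U_t^k$, and L\'evy and Ma\"ida \cite{LM10} applied it to covariances on $SU(N)$. Collecting ratios of dimensions as the residues of a single product is a device of Perelomov and Popov \cite{PP68}. The relation between $S_N(k;t)$ and the square of the mean, which gives the monotonicity in time, is in \cite[\S5.2]{FKLZ24}. The step that replaces all of the asymptotic analysis is Proposition \ref{P3}. Its connections with known results on the Jacobi ensemble are described in Remark \ref{R1}.

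\subsection{Layout of the paper and main results}
Section \ref{S2} contains the finite $N$ calculations, ending with the Laplace transform. In Section \ref{S3.1} we take the limit and obtain the main theorem of \cite{FKLZ24}. We write $(y)_+=\max(y,0)$.

\begin{theorem}[\cite{FKLZ24}]\label{T1}
Let $k,N\to\infty$ with $k/N\to\mu\in(0,\infty)$. Put
\[
t^*=\frac2\mu\log\Big|\frac{1+\mu}{1-\mu}\Big|,
\]
with $t^*=\infty$ when $\mu=1$. For every $t>0$ the limit $\tilde S_\infty(\mu;t)=\lim\frac1NS_N(k;t)$ exists, and
\begin{equation}\label{1.4}
\tilde S_\infty(\mu;t)=\min(\mu,1)-\frac{\mu^3e^{-\mu t}}{\pi(\mu+1)}\int_0^{(t^*-t)_+}\frac{s\,e^{-\mu s}\,\mathrm ds}{(1-e^{-\mu(s+t)})^{3/2}\sqrt{e^{-\mu(s+t)}-e^{-\mu t^*}}}.
\end{equation}
\end{theorem}

The other limit theorem of \cite{FKLZ24} follows from the same Laplace transform, as we show in Section \ref{S3.2}.

\begin{theorem}[\cite{FKLZ24}]\label{T2}
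Let $L_m^{(a)}$ denote the Laguerre polynomial. For fixed $k\ge1$ and $t>0$,
\begin{equation}\label{1.5}
\lim_{N\to\infty}S_N(k;t)=k-e^{-kt}\sum_{m=0}^{k-1}(k-m)\Big(L_m^{(-1)}(kt)\Big)^2 .
\end{equation}
\end{theorem}

Apart from calculus, the only result quoted in the proof of Theorem \ref{T1} is the continuity theorem for Laplace transforms.

\section{The spectral form factor for finite $N$}\label{S2}

\subsection{Character average}
Let $\delta=(\delta_1,\dots,\delta_N)$ with $\delta_j=j-(N+1)/2$. For $\ell\in\delta+\mathbb Z^N$ put
\[
a_\ell(\mathbf x)=\det\big[e^{i\ell_mx_j}\big]_{j,m=1}^N,\qquad \chi_\ell=\frac{a_\ell}{a_\delta},\qquad \Delta(\ell)=\prod_{j<m}(\ell_m-\ell_j).
\]
By the Vandermonde formula, $a_\delta$ is a constant multiple of $\prod_{j<m}\sin((x_m-x_j)/2)$, and each $\chi_\ell$ is a symmetric trigonometric polynomial. The entries of $\ell$ are not required to be ordered or distinct. Let $e_1,\dots,e_N$ be the unit vectors. Expanding the determinant shows that
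\begin{equation}\label{2.1}
\Big(\sum_{j=1}^Ne^{\pm ikx_j}\Big)\chi_\ell=\sum_{j=1}^N\chi_{\ell\pm ke_j}.
\end{equation}
The average of $\chi_\ell$ is classical, and we include its derivation.

\begin{proposition}\label{P1}
We have
\begin{equation}\label{2.2}
\langle\chi_\ell\rangle=\frac{\Delta(\ell)}{\Delta(\delta)}\,e^{-t(|\ell|^2-|\delta|^2)/2N}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\nabla^2a_\ell=-|\ell|^2a_\ell$, and the sum of cotangents in (\ref{1.2}) equals $2a_\delta^{-1}\partial a_\delta/\partial x_j$. Hence $2N\mathcal Gf=a_\delta^{-1}(\nabla^2+|\delta|^2)(a_\delta f)$, and so $2N\mathcal G\chi_\ell=-(|\ell|^2-|\delta|^2)\chi_\ell$. Also $\chi_\ell(\epsilon\delta)=a_\delta(\epsilon\ell)/a_\delta(\epsilon\delta)\to\Delta(\ell)/\Delta(\delta)$ as $\epsilon\to0$. Now apply (\ref{1.1}).
\end{proof}

\subsection{Evaluation of $S_N(k;t)$}
Introduce the set
\begin{equation}\label{2.3}
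\mathcal A=\Big\{\frac{|N-k|+1}2,\ \frac{|N-k|+3}2,\ \dots,\ \frac{N+k-1}2\Big\}.
\end{equation}
It consists of $\min(k,N)$ positive numbers, and $\sum_{\alpha\in\mathcal A}2\alpha=kN$. Define the Blaschke product $b$, and real numbers $c_\alpha$, by the partial fraction expansion
\begin{equation}\label{2.4}
b(z)=\prod_{\alpha\in\mathcal A}\frac{z-\alpha}{z+\alpha}=1-\sum_{\alpha\in\mathcal A}\frac{c_\alpha}{z+\alpha}.
\end{equation}

\begin{proposition}\label{P2}
With $\tau=kt/N$ we have
\begin{equation}\label{2.5}
S_N(k;t)=\min(k,N)-\sum_{\alpha,\beta\in\mathcal A}\frac{c_\alpha c_\beta}{(\alpha+\beta)^2}\,e^{-(\alpha+\beta)\tau}.
\end{equation}
\end{proposition}

\begin{proof}
Write $\alpha_j=\delta_j+k/2$ and $j'=N+1-j$, so that $\delta_{j'}=-\delta_j$. Put
\[
w_j=\prod_{m\ne j}\Big(1+\frac k{j-m}\Big)=\frac{\Delta(\delta+ke_j)}{\Delta(\delta)}=\frac{\Delta(\delta-ke_{j'})}{\Delta(\delta)}.
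\]
By (\ref{2.1}) and (\ref{2.2}),
\[
\langle{\rm Tr}\,U_t^k\rangle=\sum_{j=1}^Nw_je^{-\alpha_j\tau},\qquad
\big\langle|{\rm Tr}\,U_t^k|^2\big\rangle=\sum_{j,l=1}^N\langle\chi_{\delta+ke_j-ke_{l'}}\rangle .
\]
We sort the terms of the double sum by the value of $d=\alpha_j+\alpha_l=j-l'+k$.
\begin{itemize}
\item If $d=k$, then $l'=j$ and the term is $1$. There are $N$ such terms.
\item If $d=0$, then $l'=j+k$. Two entries of $\delta$ have been exchanged, so the term is $-1$. There are $(N-k)_+$ such terms, and for each of them $w_j=0$.
\item Otherwise, $\Delta(\delta+ke_j-ke_{l'})/\Delta(\delta)$ and $w_jw_l$ differ only in the factor coming from the pair of positions $j,l'$. This factor is $(d+k)/(d-k)$ in the first and $d^2/(d-k)^2$ in the second. By (\ref{2.2}) the term is therefore $w_jw_l(1-k^2/d^2)e^{-d\tau}$.
\end{itemize}
The last expression vanishes at $d=k$, so it may be summed over all pairs with $d\ne0$. Subtracting the square of the mean, which is the sum of $w_jw_le^{-d\tau}$ over the same pairs, leaves
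\[
S_N(k;t)=\min(k,N)-\sum_{j,l:\ \alpha_j+\alpha_l\ne0}\frac{(kw_j)(kw_l)}{(\alpha_j+\alpha_l)^2}\,e^{-(\alpha_j+\alpha_l)\tau}.
\]

It remains to identify the coefficients. Since $\alpha_{j'}=k-\alpha_j$, partial fractions give
\[
\prod_{j=1}^N\frac{z-\alpha_j}{z+\alpha_j}=\prod_{j=1}^N\Big(1-\frac k{z+\alpha_j}\Big)=1-\sum_{j=1}^N\frac{kw_j}{z+\alpha_j}.
\]
The $\alpha_j$ run in unit steps from $(k-N+1)/2$ to $(k+N-1)/2$. Those not in $\mathcal A$ form a set symmetric about $0$, empty if $k\ge N$, and their factors on the left cancel. The product is thus $b(z)$. Hence $kw_j=c_{\alpha_j}$ when $\alpha_j\in\mathcal A$, and $w_j=0$ otherwise.
\end{proof}

\subsection{The Laplace transform}
Differentiate (\ref{2.5}) with respect to $\tau$ and use $S_N(k;0)=0$. This gives
\begin{equation}\label{2.6}
S_N(k;t)=\int_0^{kt/N}R_N(\tau)\,\mathrm d\tau,
\end{equation}
where
\begin{equation}\label{2.7}
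R_N(\tau)=\sum_{\alpha,\beta\in\mathcal A}\frac{c_\alpha c_\beta}{\alpha+\beta}\,e^{-(\alpha+\beta)\tau}=\int_\tau^\infty\Big(\sum_{\alpha\in\mathcal A}c_\alpha e^{-\alpha v}\Big)^2\mathrm dv\ \ge\ 0 .
\end{equation}
The $c_\alpha$ alternate in sign, which makes this sum hard to estimate. They do not appear in its Laplace transform.

\begin{proposition}\label{P3}
For $p>0$,
\begin{equation}\label{2.8}
\int_0^\infty e^{-p\tau}R_N(\tau)\,\mathrm d\tau=\frac1{2\pi p}\int_{-\infty}^\infty\Big(1-|b(p/2+iy)|^2\Big)\,\mathrm dy .
\end{equation}
\end{proposition}

\begin{proof}
The rational function $1-b(p/2+z)\,b(p/2-z)$ is even and vanishes at infinity, so it is ${\rm O}(z^{-2})$. At $z=iy$ it equals the integrand on the RHS. By (\ref{2.4}), its poles with ${\rm Re}\,z\ge0$ are at $z=p/2+\alpha$, $\alpha\in\mathcal A$, with residues $-c_\alpha b(p+\alpha)$. Close the contour to the right and use $b(\alpha)=0$. The RHS of (\ref{2.8}) becomes
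\[
\sum_{\alpha\in\mathcal A}c_\alpha\,\frac{b(p+\alpha)-b(\alpha)}p=\sum_{\alpha,\beta\in\mathcal A}\frac{c_\alpha c_\beta}{(\alpha+\beta)(\alpha+\beta+p)},
\]
again by (\ref{2.4}). According to (\ref{2.7}) this is the LHS.
\end{proof}

For use in taking limits, we note that
\begin{equation}\label{2.9}
|b(p/2+iy)|^2=\prod_{\alpha\in\mathcal A}(1-\epsilon_\alpha),\qquad \epsilon_\alpha=\frac{2p\alpha}{(\alpha+p/2)^2+y^2}\in(0,1].
\end{equation}
Since $1-\prod(1-\epsilon_\alpha)\le\sum\epsilon_\alpha$ and $\sum2\alpha=kN$, it follows that
\begin{equation}\label{2.10}
0\le1-|b(p/2+iy)|^2\le\min\big(1,\ pkN/y^2\big).
\end{equation}

\section{Large $N$ limits}\label{S3}

We need the continuity theorem for Laplace transforms \cite[\S XIII.1, Th.~2a]{Fe71} in the following form. Suppose that $g_N$ and $g$ are non-negative measurable functions on $(0,\infty)$, and that
\[
\int_0^\infty e^{-p\tau}g_N(\tau)\,\mathrm d\tau\to\int_0^\infty e^{-p\tau}g(\tau)\,\mathrm d\tau<\infty\qquad\text{for all }p>0.
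\]
Then $\int_0^Tg_N\to\int_0^Tg$ for every $T>0$. These integrals increase with $T$ and the limit is continuous in $T$, so also $\int_0^{T_N}g_N\to\int_0^Tg$ whenever $T_N\to T$.

\subsection{The limit for $k$ proportional to $N$ --- proof of Theorem \ref{T1}}\label{S3.1}
Fix $p>0$ and $u\ne0$, and set $y=Nu$ in (\ref{2.9}). Uniformly in $\alpha\in\mathcal A$,
\[
\log(1-\epsilon_\alpha)=-\frac pN\,\frac{2(\alpha/N)}{(\alpha/N)^2+u^2}+{\rm O}(N^{-2}).
\]
The points $\alpha/N$ are the midpoints of a partition of $\big[\frac12|1-\frac kN|,\frac12(1+\frac kN)\big]$ into intervals of length $1/N$. The sum over $\alpha$ is therefore a Riemann sum, and $|b(p/2+iNu)|^2\to e^{-p\sigma(u)}$, where
\begin{equation}\label{3.1}
\sigma(u)=\int_{|1-\mu|/2}^{(1+\mu)/2}\frac{2a}{a^2+u^2}\,\mathrm da=\log\frac{(1+\mu)^2+4u^2}{(1-\mu)^2+4u^2}.
\end{equation}
The bound (\ref{2.10}) now reads $\min(1,(k/N)p/u^2)$, so dominated convergence applies to (\ref{2.8}). Together with Fubini's theorem it gives
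\begin{equation}\label{3.2}
\int_0^\infty e^{-p\tau}\frac{R_N(\tau)}N\,\mathrm d\tau\ \to\ \frac1{2\pi}\int_{-\infty}^\infty\mathrm du\int_0^{\sigma(u)}e^{-p\tau}\,\mathrm d\tau=\int_0^\infty e^{-p\tau}r(\tau)\,\mathrm d\tau .
\end{equation}
Here $2\pi r(\tau)$ is the length of the interval $\{u:\sigma(u)>\tau\}$. Solving this inequality for $u^2$, and using $e^{-\mu t^*}=(1-\mu)^2/(1+\mu)^2$, we find
\begin{equation}\label{3.3}
r(\tau)=\frac{1+\mu}{2\pi}\sqrt{\frac{(e^{-\tau}-e^{-\mu t^*})_+}{1-e^{-\tau}}}.
\end{equation}
As $R_N\ge0$, the continuity theorem and (\ref{2.6}) show that the limit exists, with
\begin{equation}\label{3.4}
\tilde S_\infty(\mu;t)=\int_0^{\mu t}r(\tau)\,\mathrm d\tau .
\end{equation}

It remains to rewrite (\ref{3.4}) as (\ref{1.4}). Integrating first over $u$ in (\ref{3.1}) shows
\[
\int_0^\infty r(\tau)\,\mathrm d\tau=\frac1{2\pi}\int_{-\infty}^\infty\sigma(u)\,\mathrm du=\frac{1+\mu}2-\frac{|1-\mu|}2=\min(\mu,1).
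\]
Since $r$ vanishes for $\tau\ge\mu t^*$, this proves (\ref{1.4}) when $t\ge t^*$. When $t<t^*$ we integrate by parts,
\[
\min(\mu,1)-\tilde S_\infty(\mu;t)=\int_{\mu t}^{\mu t^*}r(\tau)\,\mathrm d\tau=-\int_{\mu t}^{\mu t^*}(\tau-\mu t)\,r'(\tau)\,\mathrm d\tau .
\]
There is no boundary term, because $r(\mu t^*)=0$ if $\mu\ne1$ and $r$ decays exponentially if $\mu=1$. From (\ref{3.3}) and $1-e^{-\mu t^*}=4\mu/(1+\mu)^2$,
\[
-r'(\tau)=\frac{\mu}{\pi(1+\mu)}\,\frac{e^{-\tau}}{(1-e^{-\tau})^{3/2}\sqrt{e^{-\tau}-e^{-\mu t^*}}}.
\]
The substitution $\tau=\mu(s+t)$ now gives (\ref{1.4}). \hfill$\square$

\begin{remark}\label{R1}
Neither of the following observations is needed for the proofs.

\noindent 1.~The integral (\ref{3.4}) is elementary. For $0<t<t^*$ put $h=2\pi r(\mu t)$, so that $\mu t=\sigma(h/2)$. Then
\[
\tilde S_\infty(\mu;t)=\frac{1+\mu}\pi\,{\rm Arctan}\,\frac{1+\mu}h-\frac{1-\mu}\pi\,{\rm Arctan}\,\frac{1-\mu}h .
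\]
Indeed both sides vanish as $h\to\infty$, and both have $h$-derivative $h\sigma'(h/2)/4\pi$.

\noindent 2.~The function $R_N$ is an eigenvalue density. For $\alpha,\gamma\in\mathcal A$, the sum $\sum_\beta c_\beta/((\alpha+\beta)(\beta+\gamma))$ is a divided difference of $b$. It equals $0$ if $\alpha\ne\gamma$, and $b'(\alpha)=1/c_\alpha$ if $\alpha=\gamma$. So the matrix $[c_\alpha c_\beta/(\alpha+\beta)]$ is the inverse of the Gram matrix $[1/(\alpha+\beta)]$ of the functions $e^{-\alpha\tau}$ in $L^2(0,\infty)$. Hence $R_N$ is the diagonal of the kernel of the orthogonal projection onto their span. In the variable $x=e^{-\tau}$ this says
\[
S_N(k;t)=\int_{e^{-kt/N}}^1\rho^{\rm (J)}(x)\,\mathrm dx,
\]
where $\rho^{\rm (J)}$ is the density of the Jacobi unitary ensemble with $\min(k,N)$ eigenvalues and weight $x^{|N-k|}$ on $(0,1)$. Identities of this kind were found by Br\'ezin and Hikami \cite{BH97} for the Gaussian unitary ensemble, and by Forrester \cite{Fo21} for the Laguerre unitary ensemble. The latter work also contains a limit formula equivalent to that in item 1. From this viewpoint (\ref{3.3}) is a case of Wachter's law \cite{Wa80}, and (\ref{2.8}) is a formula for the moments of $\rho^{\rm (J)}$. Other contour integral formulas for such moments were given by Borodin and Gorin in \cite[App.~A]{FLD16}. The use of Blaschke products to orthogonalise exponentials is classical; see \cite{BEZ94}.
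\end{remark}

\subsection{The limit for fixed $k$ --- proof of Theorem \ref{T2}}\label{S3.2}
For $N\ge k$ the set $\mathcal A$ has $k$ elements, each equal to $N/2+{\rm O}(1)$. Thus for $z=p/2+iu$ we have $b(Nz)\to\zeta^k$, where $\zeta=(z-\frac12)/(z+\frac12)$. Replace $(p,y)$ by $(Np,Nu)$ in (\ref{2.8}). The bound (\ref{2.10}) becomes $\min(1,pk/u^2)$. Dominated convergence and the identity $1-|\zeta|^2=p/|z+\frac12|^2$ give
\[
\int_0^\infty e^{-p\xi}\,\frac{R_N(\xi/N)}N\,\mathrm d\xi\ \to\ \frac1{2\pi p}\int_{-\infty}^\infty(1-|\zeta|^{2k})\,\mathrm du=\sum_{j=0}^{k-1}\frac1{2\pi}\int_{-\infty}^\infty\Big|\frac{\zeta^j}{z+\frac12}\Big|^2\mathrm du .
\]
Write $L_j=L_j^{(0)}$. The function $\zeta^j/(z+\frac12)$ is the Laplace transform of $e^{-\xi/2}L_j(\xi)$. By Plancherel's theorem the $j$-th term on the RHS is therefore $\int_0^\infty e^{-p\xi}e^{-\xi}L_j(\xi)^2\,\mathrm d\xi$. The continuity theorem and (\ref{2.6}) then show
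\[
\lim_{N\to\infty}S_N(k;t)=\sum_{j=0}^{k-1}\int_0^{kt}e^{-\xi}L_j(\xi)^2\,\mathrm d\xi .
\]
As in \cite{FKLZ24}, the last step uses the addition formula, here in the form $L_j(kt+v)=\sum_{m=0}^jL_m^{(-1)}(kt)L_{j-m}(v)$. The $L_j$ are orthonormal for the weight $e^{-v}$ on $(0,\infty)$, so the $j$-th integral equals $1-e^{-kt}\sum_{m=0}^j(L_m^{(-1)}(kt))^2$. Summing over $j$ gives (\ref{1.5}). \hfill$\square$

\end{document}
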